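\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gm}{gm}
\DeclareMathOperator{\Ht}{Ht}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Shorter Integer Dual Certificates for\\ Weighted Sums-of-Squares Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davis and Papp bounded the size of integer dual certificates of weighted sums-of-squares (WSOS) polynomials. They deduced that a positive univariate polynomial of degree $2d$ with $\tau$-bit integer coefficients has a certificate whose components have $\Oh(d\tau+d\log d)$ bits. We remove a factor of $3\sqrt U$ from their general bound, where $U$ is the dimension of the cone, and show that its dependence on the distance to the boundary is optimal. For univariate polynomials, a different construction reduces the term $d\tau$ to $\sqrt d\,\tau$, both on the real line and on an interval. For square-free polynomials the bounds are $\Oh(\sqrt d\,\tau+d)$ in the monomial basis and $\Oh(\sqrt d\,(\tau+\log d))$ in the Chebyshev basis. On the real line we also prove the bound $\Oh(\tau)+C(d)$, with an absolute constant in the first term, and show that this order of growth in $\tau$ is optimal.
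\end{abstract}

\section{Introduction}
A dual certificate of a WSOS polynomial is a vector in the dual cone from which a WSOS decomposition can be recovered by a closed formula \cite{DP22}. It has as many components as the polynomial has coefficients, and it can be chosen integral when the polynomial is in the interior of the cone. The natural question is how much longer than the polynomial itself such a certificate has to be.

The main theorem of Davis and Papp \cite[Thm.~2.9]{DP24} gives an integer certificate of $t$ whose components are at most
\begin{equation}\label{eq:old}
\frac12+\Big\lceil\frac32\sqrt{U\cond(M)}\,\|t\|_2\Big\rceil\frac{\nu}{k_1^e\varepsilon}
\end{equation}
in absolute value. Here $\varepsilon$ measures the distance of $t$ from the boundary; the other parameters are recalled below. For univariate integer polynomials this yields the first column of bounds in the table that follows. Lee, Papp and Varga \cite{LPV} have extended dual certificates to other cones, but we know of no later improvement of these bounds. For explicit decompositions of square-free positive polynomials, Bender, di~Dio and Tsigaridas \cite{BDT}, improving on \cite{MSS}, obtain coefficients of bit size $\widetilde\Oh(d\tau)$. In both approaches the term $d\tau$ reflects the worst-case size of $\log(1/\varepsilon)$.

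In Section~\ref{sec:general} we remove the factor $3\sqrt U$ from \eqref{eq:old}, and exhibit a fixed WSOS cone for which the order $1/\varepsilon$ is attained. In Section~\ref{sec:uni} we show that univariate integer polynomials nevertheless have much shorter certificates. The term $\log(1/\varepsilon)$ in the bit size can be replaced by its geometric mean with $\tau+d$. In terms of $d$ and $\tau$, the bit sizes of the components compare as follows.
\begin{center}\small
\begin{tabular}{llll}
domain, basis & \cite{DP24} & Theorem~\ref{thm:sqrt} & Theorem~\ref{thm:sqrt}, square-free\\ \hline
$\R$ or $[-1,1]$, monomial & $\Oh(d\tau+d\log d)$ & $\Oh(\sqrt d\,\tau+d\sqrt{\tau+\log d})$ & $\Oh(\sqrt d\,\tau+d)$\\
$[-1,1]$, Chebyshev & $\Oh(d\tau+d^2)$ & $\Oh(\sqrt d\,(\tau+d))$ & $\Oh(\sqrt d\,(\tau+\log d))$
\end{tabular}
\end{center}
In Section~\ref{sec:opt} we determine the order of growth in $\tau$ on the real line. The worst-case bit size lies between $\tau/4-C(d)$ and $C_0\tau+C(d)$, where $C_0$ does not depend on the degree.

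The univariate certificates are not obtained by rounding the gradient certificate. They are nearly singular moment vectors, supported on the conjugates of a totally real algebraic number. Our use of dual lattices, Hankel minors and Eisenstein's criterion follows a method of Davenport and Schmidt \cite{DS}.

\subsection{Preliminaries}
We use the setting of \cite{DP24}. The proper WSOS cone $\Sigma\subset\R^U$ is the image under $\Lambda^*$ of the positive semidefinite block diagonal matrices of total order $\nu$. The map $\Lambda$ is injective, and $(\Sigma^*)^\circ=\{x\mid\Lambda(x)\succ0\}$. We write $X=\Lambda(x)$ and $Y=\Lambda(y)$. The Hessian of $-\ln\det\Lambda(\cdot)$ is given by $H(x)w=\Lambda^*(X^{-1}\Lambda(w)X^{-1})$, and it induces the local norm $\|v\|_x=\|X^{-1/2}\Lambda(v)X^{-1/2}\|_F$.

A vector $x\in(\Sigma^*)^\circ$ \emph{certifies} $t$ if $H(x)^{-1}t\in\Sigma^*$. Equivalently, the unique matrix $S$ satisfying
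\begin{equation}\label{eq:S}
\Lambda^*(S)=t,\qquad XSX\in\im\Lambda
\end{equation}
is positive semidefinite. This property is unaffected by positive scaling of $x$ or $t$, and by changing the bases in which the blocks of $\Lambda$ are written. Every $t\in\Sigma^\circ$ has a unique \emph{gradient certificate} $y\in(\Sigma^*)^\circ$, defined by $\Lambda^*(Y^{-1})=t$.

Let $h(t)$ be the least value of $\|x\|_\infty$ over the integer certificates of $t$. As in \cite{DP24}, bit size is measured by $\log h(t)$. Logarithms are to base $2$, and constants in $\Oh(\cdot)$ are absolute. The standard facts that we use are collected in the Appendix.

\section{A sharper bound for general WSOS cones}\label{sec:general}
We start with a form of the sufficient condition in \cite[Thm.~2.4]{DP22}.

\begin{lemma}\label{lem:dikin}
If $y$ is the gradient certificate of $t$ and $\|x-y\|_y<1$, then $x$ certifies $t$.
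\end{lemma}
\begin{proof}
The hypothesis gives $X\succ0$. By \eqref{eq:S}, $X^{1/2}SX^{1/2}$ is the orthogonal projection of $X^{1/2}Y^{-1}X^{1/2}$ onto the subspace $X^{-1/2}(\im\Lambda)X^{-1/2}$, which contains $I$. Hence
\[\|X^{1/2}SX^{1/2}-I\|_F\le\|X^{1/2}Y^{-1}X^{1/2}-I\|_F=\|x-y\|_y<1,\]
and $S\succ0$.
\end{proof}

For $e\in\Sigma^\circ$, put $k_1^e=\min\{e^{\mathrm T}v\mid v\in\Sigma^*,\ \|v\|_\infty=1\}$. Let $M=\sum_iv_iv_i^{\mathrm T}$ be positive definite, with $v_i\in\Sigma^*$. In \eqref{eq:old} the $v_i$ are multiples of point evaluations; we do not need this restriction.

\begin{theorem}\label{thm:general}
If $e\in\Sigma^\circ$, $\varepsilon>0$ and $t-\varepsilon e\in\Sigma$, then
\[h(t)\le1+\frac12\sqrt{\cond(M)}\,\|t\|_2\,\frac{\nu}{k_1^e\varepsilon}.\]
\end{theorem}
\begin{proof}
Let $y$ be the gradient certificate. For $v\in\Sigma^*$ we have $\|v\|_y\le\tr(Y^{-1}\Lambda(v))=t^{\mathrm T}v$. As in \cite[Lemmas 2.3 and 2.5]{DP24},
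\[\lambda_{\min}(M)\tr H(y)\le\sum_i\|v_i\|_y^2\le\lambda_{\max}(M)\|t\|_2^2,\qquad \nu=t^{\mathrm T}y\ge\varepsilon k_1^e\|y\|_\infty.\]
Take a real $N>\frac12\sqrt{\cond(M)}\|t\|_2$. Round the components of $Ny$ to adjacent integers independently at random, preserving their means. The resulting vector satisfies $\mathbb E\|x-Ny\|_y^2\le\frac14\tr H(y)<N^2$. For some outcome, Lemma~\ref{lem:dikin} therefore applies to $x/N$, and $h(t)\le1+N\|y\|_\infty$. Now let $N$ decrease to its lower limit.
\end{proof}

The order $1/\varepsilon$ cannot be improved for all WSOS cones.

\begin{proposition}
Let $\Sigma$ be the cone of univariate quadratics with weights $(1,z^2)$ and degree vector $(1,0)$, in the monomial basis. Let $e=1+z^2$ and $t=(z-\eta)^2+\eta^2/7$, where $0<\eta\le1$, and let $t-\varepsilon e$ lie on the boundary of $\Sigma$. Then $\|t\|_2\le3$, $\varepsilon\le\eta^2/7$, and $h(t)\ge1/(60\varepsilon)$.
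\end{proposition}
\begin{proof}
The first two bounds are immediate. Let $x=(a,b,c)$ be an integer certificate, so that $c\ge1$. We have
\[X=\begin{pmatrix}a&b\\b&c\end{pmatrix}\oplus(c),\qquad S=\begin{pmatrix}8\eta^2/7&-\eta\\-\eta&1-s\end{pmatrix}\oplus(s)\]
for some $s$, and $S\succcurlyeq0$ forces $s\le1/8$. The second condition of \eqref{eq:S} reads $2s=(1-\eta b/c)^2+(\eta b/c)^2/7$. Thus $b/c\ge1/(2\eta)$, and $a>b^2/c\ge1/(4\eta^2)$. Finally, $\varepsilon$ is the least eigenvalue of the first block of $S$ at $s=0$. Dividing the determinant by the trace gives $\varepsilon\ge\eta^2/15$.
\end{proof}

\section{Bit size bounds for univariate polynomials}\label{sec:uni}
We treat the three settings in which \cite{DP24} gives bounds in terms of $d$ and $\tau$ alone:
\begin{itemize}
\item[(L)] degree $2d$ on the real line, in the monomial basis;
\item[(M)] degree at most $d$ on $[-1,1]$, in the monomial basis;
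\item[(C)] degree at most $d$ on $[-1,1]$, in the Chebyshev basis.
\end{itemize}
The weights on the interval are $1$ and $1-z^2$ for even $d$, and $1\pm z$ for odd $d$. From now on $d\ge2$ and $\tau\ge1$ are integers, and $t\in\Sigma^\circ$ has integer coefficients of absolute value at most $2^\tau$.

\subsection{Trigonometric form and node systems}
Let $V_m$ be the space of real forms of degree $m$ in $(\cos\frac\theta2,\sin\frac\theta2)$, with the supremum norm $\|\cdot\|$ over real $\theta$. Zeros are counted modulo $2\pi$, and $\delta_s$ is evaluation at $s$. The \emph{trigonometric basis} of $V_m$ consists of the nonzero functions $\cos j\theta,\sin j\theta$ with $j=\frac m2,\frac m2-1,\ldots\ge0$. A form is \emph{integral} if its coefficients in this basis are integers, and a functional is integral if its values on this basis are integers. The size of a functional refers to these values.

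Put $T(\theta)=\sin^{2d}(\theta/2)\,t(\cot(\theta/2))$ in (L), and $T(\theta)=t(\cos\theta)$ in (M) and (C). Then $T\in V_{2d}$ is positive, $T(0)\ge1$, and $\log\|T\|=\Oh(\tau+\log d)$. Define
\[\kappa=\|T\|/\min T.\]
With the choices of $e$ in \cite{DP24}, namely $1+z^2+\dots+z^{2d}$ on the line and $1$ on the interval, we have $\log\kappa\le\log(1/\varepsilon)+\Oh(\tau+d)$.

We shall certify $T$ as a sum of squares of elements of $V_d$. Thus $X$ is the matrix of $(p,q)\mapsto x(pq)$ on $V_d$. In (L) this is the original problem. In (M) and (C) we also require $x$ to be \emph{even}, that is, invariant under $\theta\mapsto-\theta$. Splitting $V_d$ into even and odd functions then splits $X$ into the two blocks of the interval cone. The solution of \eqref{eq:S} for that cone also solves \eqref{eq:S} for $T$, so the two notions of certificate agree. An integral functional is an integer vector in (C). In (L) and (M) it becomes one after multiplication by $4^d$, and the conversion adds $\Oh(d)$ bits.

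Write $[a,b]=2\sin\frac{a-b}2$. A \emph{node system} $s=(s_0,\dots,s_d)$ consists of real points that are distinct modulo $2\pi$. It determines
\[P=\prod_i[\cdot,s_i],\qquad\phi_i=P/[\cdot,s_i],\qquad\ell_i=\phi_i/P'(s_i).\]
The $\ell_i$ form the Lagrange basis of $V_d$. Comparing values at all nodes, and derivatives at $s_1,\dots,s_d$, gives a unique expansion
\begin{equation}\label{eq:exp}
T=\sum_{i=0}^dc_i\phi_i^2+2\sum_{i=1}^db_i\phi_i\phi_0,
\end{equation}
where
\begin{equation}\label{eq:cb}
c_i=\frac{T(s_i)}{P'(s_i)^2},\qquad b_i=[s_i,s_0]c_i\beta_i,\qquad\beta_i=\frac{T'(s_i)}{2T(s_i)}-\frac12\sum_{j\ne i}\cot\frac{s_i-s_j}2.
\end{equation}
We call $s$ \emph{balanced} if $|b_i|\le\sqrt{c_ic_0}/(4d)$ for all $i\ge1$. We call it \emph{$K$-tame} if $K\ge\max(2^d,\kappa)$ and $|P'(s_i)|\ge1/K$ for all $i$. It is \emph{symmetric} if $s_0=0$ and its set of nodes is invariant under $\theta\mapsto-\theta$.

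Balanced systems exist because $1/T$ is a Christoffel function (cf.\ \cite{Las}).

\begin{lemma}\label{lem:exact}
Every positive $T\in V_{2d}$ has a node system with $s_0=0$ and all $b_i=0$. If $T$ is even, this system can be chosen symmetric.
\end{lemma}
\begin{proof}
Take the quadrature nodes of the gradient certificate $y$ with $s_0=0$ (Lemma~\ref{lem:app}.\ref{a:quad}). In the basis $(\phi_i)$ the matrix $Y$ is diagonal, and hence so is the Gram matrix $Y^{-1}$ of $T$. Symmetry follows from the uniqueness of $y$ and of the quadrature.
\end{proof}

\subsection{Nearly singular certificates}
The forms $\omega_{ij}=[s_i,s_j]\phi_i\phi_j=\frac12P^2\big(\cot\frac{\theta-s_i}2-\cot\frac{\theta-s_j}2\big)$ satisfy $\omega_{ij}=\omega_{i0}-\omega_{j0}$. Suppose that $x=\sum m_i\delta_{s_i}$ with $m_i>0$. In the basis $(\phi_i)$, the matrix $X$ is diagonal, with entries $\mu_i=x(\phi_i^2)$. Let $S$ solve \eqref{eq:S}, with $XSX=\Lambda(w)$. Put $a_i=w(\omega_{i0})$, so that $a_0=0$, and $f_{ij}=S_{ij}/[s_i,s_j]$ for $i\ne j$. Then \eqref{eq:S} and \eqref{eq:exp} give
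\begin{equation}\label{eq:flow}
S_{ii}=c_i,\qquad f_{ij}=\frac{a_i-a_j}{\mu_i\mu_j[s_i,s_j]^2},\qquad\sum_{j\ne i}f_{ij}=c_i\beta_i,
\end{equation}
the last equation for $i\ge1$. These are the equations of an electrical network with potentials $a_i$ and currents $f_{ij}$. If $\mu_0$ is tiny, almost all current passes through node $0$, and $S$ is close to the Gram matrix in \eqref{eq:exp}. This leads to a sufficient condition that places no upper bound on the other masses.

\begin{lemma}\label{lem:crit}
There is an absolute constant $C_1$ with the following property. Let $s$ be balanced and $K$-tame, and let $x$ be any functional with
\[X\succ0,\qquad x(\ell_0^2)\le K^{-C_1},\qquad x(p^2)\ge\|p\|^2\quad\text{for all }p\in V_d\text{ with }p(s_0)=0.\]
Then $x$ certifies $T$.
\end{lemma}
\begin{proof}
Scale $T$ so that $\|T\|=1$. By tameness, $|[s_i,s_j]|$ for $i\ne j$, $T(s_i)$, $|P'(s_i)|$ and $c_i$ all lie between $K^{-\Oh(1)}$ and $K^{\Oh(1)}$.

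Write $x=\sum m_i\delta_{\tilde s_i}$ with $\tilde s_0=s_0$ (Lemma~\ref{lem:app}.\ref{a:quad}). The Lagrange form $\tilde\ell_0$ is $X$-orthogonal to the forms vanishing at $s_0$. Hence
\[m_0+\|\ell_0-\tilde\ell_0\|^2\le x(\ell_0^2)\le K^{-C_1}.\]
We have $\|\ell_0\|\le K^2$ and $|\ell_0'(s_i)|\ge K^{-3}$ for $i\ge1$. By Lemma~\ref{lem:app}.\ref{a:pert}, after renumbering, $|\tilde s_i-s_i|\le K^{\Oh(1)-C_1/2}$. For large $C_1$, \eqref{eq:cb} and Bernstein's inequality show that $\tilde s$ satisfies the bounds of the first paragraph, and also $|b_i|\le\sqrt{c_ic_0}/(2d)$. From now on all notation refers to $\tilde s$. We have $\mu_0\le K^{2-C_1}$, and $\mu_i\ge\|\phi_i\|^2\ge1$ for $i\ge1$.

Suppose $a_i>a_j$, and let $W=\{l\mid a_l\ge a_i\}$. The currents from $W$ to its complement are all positive. Their sum is $\sum_{l\in W}c_l\beta_l$ if $0\notin W$, and $-\sum_{l\notin W}c_l\beta_l$ otherwise. Consequently $|f_{ij}|\le K^{\Oh(1)}$ for all $i\ne j$.

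Taking $j=0$ gives $|a_i|\le\mu_0\mu_iK^{\Oh(1)}$. Substituting this into \eqref{eq:flow} gives $|f_{ij}|\le\mu_0K^{\Oh(1)}$ for $i,j\ge1$. These $S_{ij}$, and the differences $S_{i0}-b_i$, are thus at most $K^{\Oh(1)-C_1}$ in absolute value. For large $C_1$, the matrix $(S_{ij}/\sqrt{c_ic_j})$ has unit diagonal and off-diagonal entries of absolute value less than $1/d$. It is positive definite by diagonal dominance.
\end{proof}

\subsection{Integral functionals on algebraic nodes}
On a full set of conjugate nodes, a few masses of an integral functional can be prescribed very accurately, and the cost is shared by all the others.

\begin{lemma}\label{lem:box}
Let $F\in V_N$, $N\le2d+1$, be integral and irreducible over $\mathbb Q$ as a binary form, with $N$ real zeros $\vartheta_j$. Every axis-parallel box in $\R^N$ of volume greater than $(2\|F\|)^{2d}(C_2N)^N$ contains a point $m$ for which $\sum m_j\delta_{\vartheta_j}$ is integral on $V_{2d}$. Here $C_2$ is absolute.
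\end{lemma}
\begin{proof}
The evaluation map $V_{2d}\to\R^N$ is onto, and its kernel is the rational subspace of multiples of $F$. The integral forms therefore map onto a lattice $\Gamma$, and we seek a point of its dual lattice.

Let $u$ be integral with nonzero image. By irreducibility, no $u(\vartheta_j)$ vanishes. Both $2e^{iN\theta/2}F$ and $2e^{id\theta}u$ are polynomials in $e^{i\theta}$ over $\Z[i]$, and the leading coefficient of the first has modulus at most $2\|F\|$. Their resultant is a nonzero Gaussian integer, so $\prod|u(\vartheta_j)|\ge2^{-N}(2\|F\|)^{-2d}$.

If a box with sides $l_j$ misses the dual lattice, the flatness theorem gives such a $u$ with $\sum l_j|u(\vartheta_j)|=\Oh(N^2)$. The AM--GM inequality then bounds $\prod l_j$ as claimed.
\end{proof}

\begin{proposition}\label{prop:build}
Let $s$ be balanced and $K$-tame, and let $J\ni0$ be a set of $k$ indices. Let $F$ be as in Lemma~\ref{lem:box}, with $|F'|\ge\|F\|/K$ at its zeros. Suppose that these zeros are the $s_i$ with $i\notin J$, together with $2k-1$ or $2k$ further points $\vartheta_a$. Then $T$ has an integral certificate of bit size
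\[\Oh\Big(\log(2\|F\|)+\log d+\frac kd\log K\Big).\]
If $s$ is symmetric, the certificate can be chosen even.
\end{proposition}
\begin{proof}
Let $C$ be a large absolute constant; the exponents $\Oh(1)$ below do not depend on it. Put
\[D=\prod_{i\notin J}[\cdot,s_i],\qquad x_J=K^{-C}\delta_{s_0}+\sum_{j\in J\setminus\{0\}}\delta_{s_j}.\]
For a zero $\vartheta$ of $F$, the product of $|[\vartheta,\vartheta']|$ over all other zeros is at least $1/K$ (Lemma~\ref{lem:app}.\ref{a:norm}). Every subproduct is then at least $K^{-3}$. Lagrange interpolation at $2k-1$ of the $\vartheta_a$ therefore gives real numbers $|\lambda_a|\le K^{\Oh(1)}$ such that $\sum\lambda_a\delta_{\vartheta_a}=x_J$ on $D^2V_{2k-2}$. This space contains $\ell_i\ell_j$ for all $i,j\in J$.

Consider any functional
\begin{equation}\label{eq:x}
x=\sum_{i\notin J}m_i\delta_{s_i}+\sum_a\lambda_a'\delta_{\vartheta_a},\qquad K^{2C}\le m_i\le2K^{2C},\quad|\lambda_a'-\lambda_a|\le K^{-2C}.
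\end{equation}
Work in the basis $(\ell_i)$, and let $X_0$ be the diagonal matrix of $\sum_{i\notin J}m_i\delta_{s_i}+x_J$. Since $\|\ell_i\|\le K^2$, the entries of $X-X_0$ are bounded by $K^{\Oh(1)}$, and by $K^{\Oh(1)-2C}$ in the block $J\times J$. The entries of $X_0^{-1/2}(X-X_0)X_0^{-1/2}$ are thus bounded by $K^{\Oh(1)-C/2}$. Hence $\frac12X_0\preccurlyeq X\preccurlyeq2X_0$, and
\begin{equation}\label{eq:three}
X\succ0,\qquad x(\ell_0^2)\le2K^{-C},\qquad x(p^2)\ge K^{-\Oh(1)}\|p\|^2\quad\text{if }p(s_0)=0.
\end{equation}
By Lemma~\ref{lem:crit}, applied to a multiple of $x$, this functional certifies $T$.

Scale the box of masses in \eqref{eq:x} by $\sigma K^{-2C}$. Its volume becomes at least $\sigma^NK^{-8Ck}$, and $N\ge d+1$. Lemma~\ref{lem:box} therefore applies with $\log\sigma$ of the claimed order. The resulting integral certificate has size at most $2N\sigma$.

If $s$ is symmetric, then \eqref{eq:three} also holds for the average of $x$ and its reflection. Adding the integral certificate to its reflection gives an even one.
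\end{proof}

\subsection{Counting the nodes at which $T$ is small}
Put $\tau_1=\tau_2=\tau+d$. If $t$ is square-free we may instead take $\tau_2=\tau+\log d$, and in setting (C) also $\tau_1=\tau+\log d$.

\begin{lemma}\label{lem:sylv}
Any $k\le d+1$ real points satisfy
\[\prod_{i<j}|[\theta_i,\theta_j]|\le2^{\Oh(k\tau_1+d\tau_2)}\prod_j\sqrt{T(\theta_j)}.\]
In particular, $\log\kappa=\Oh(d\tau_2)$.
\end{lemma}
\begin{proof}
We use the following \emph{standard bases} of the spaces $V_{2m}$: the monomials in $(\cos\frac\theta2,\sin\frac\theta2)$ in (L), the functions $\cos^j\theta$ and $\sin\theta\cos^j\theta$ in (M), and the trigonometric basis in (C). Their elements are bounded by $1$, and a product of two of them has bounded coordinates in $\frac12\Z$.

We first find $G\in V_{2d}$ with integer standard coordinates of size $2^{\Oh(\tau_2)}$, such that $|G|\le2^{\Oh(\tau_2)}\sqrt T$ and $G$ has no complex zero $\theta$ in common with $T$. For square-free $t$, take $G=2T'$ and use Lemma~\ref{lem:app}.\ref{a:norm}; on the interval, recall that $t(\pm1)\ne0$. In general, write $T=\prod Q_j^{m_j}$ with positive, square-free, pairwise coprime binary forms $Q_j$ over $\Z$, and take
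\[G=4^d\sum_j(2Q_j')^{m_j}\,T/Q_j^{m_j}.\]
At each zero of $T$ exactly one term is nonzero. Lemma~\ref{lem:app}.\ref{a:norm} gives $|G|\le2^{\Oh(d)}\sqrt{\|T\|T}$, which also bounds the coordinates of $G$.

Let $g_l$ run through the products $2uT$ and $2uG$, with $u$ in the standard basis of $V_{2d}$. If $T$ has trigonometric degree $d'$, then $T$ and $G$ are coprime as forms of degree $2d'$. The $g_l$ therefore span $V_{2d+2d'}\supseteq V_{2d}$. Let $Z$ be the integer matrix whose columns are their standard coordinates in $V_{4d}$. The product of its nonzero singular values is at least $1$, and each is at most $2^{\Oh(\tau_2)}$. Hence any $k$ singular values of the pseudoinverse $Z^+$ have product at most $2^{\Oh(d\tau_2)}$.

Let the columns of $A$ be the coordinates in $V_{4d}$ of $1,e^{i\theta},\dots,e^{i(k-1)\theta}$. They have norm at most $2^{\Oh(\tau_1)}$. Row $j$ of $B=(g_l(\theta_j))_{j,l}$ has norm at most $2^{\Oh(\tau_1)}\sqrt{T(\theta_j)}$. The matrix $BZ^+A$ is the Vandermonde matrix of the $e^{i\theta_j}$. Taking $k$-th exterior powers and using Hadamard's inequality proves the claim. The case $k=1$ bounds $\kappa$.
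\end{proof}

Let $r=(r_0,\dots,r_d)$ be the node system of Lemma~\ref{lem:exact}, and put $q(k)=\min(d,k\log d)$. Since $c_j\phi_j^2\le T$, we have
\begin{equation}\label{eq:Pprime}
|P'(r_j)|\ge\|\phi_j\|\sqrt{T(r_j)/\|T\|}.
\end{equation}
If $j\in J$ and $|J|\le k$, then $\|\prod_{i\notin J}[\cdot,r_i]\|\le2^{q(k)}\|\phi_j\|$ by Lemma~\ref{lem:app}.\ref{a:norm}. Dividing \eqref{eq:Pprime} by this bound gives
\begin{equation}\label{eq:sub}
\prod_{i\in J\setminus\{j\}}|[r_j,r_i]|\ge2^{-q(k)}\sqrt{T(r_j)/\|T\|}.
\end{equation}

\begin{lemma}\label{lem:count}
Let $1\le k\le d$ and $\rho=2^{-C_3(\tau_1+q(k)+d\tau_2/k)}$, with $C_3$ a sufficiently large absolute constant. Then fewer than $k$ nodes satisfy $T(r_j)<\rho\|T\|$.
\end{lemma}
\begin{proof}
For $|J|=k$, multiply \eqref{eq:sub} over $j\in J$ and compare with the square of the inequality of Lemma~\ref{lem:sylv}. This gives $\prod_{j\in J}(T(r_j)/\|T\|)\ge2^{-\Oh(k\tau_1+kq(k)+d\tau_2)}$.
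\end{proof}

\subsection{Bounds on integer certificate norms}
\begin{theorem}\label{thm:sqrt}
In settings (L), (M) and (C), the following hold.
\begin{enumerate}
\item $\log h(t)=\Oh\big(\tau+d+\sqrt{(\tau+d)\log\kappa}\big)$.
\item $\log h(t)=\Oh(\sqrt d\,(\tau+d))$. In (L) and (M), also $\log h(t)=\Oh(\sqrt d\,\tau+d\sqrt{\tau+\log d})$.
\item If $t$ is square-free, then $\log h(t)=\Oh(\sqrt d\,\tau+d)$ in (L) and (M), and $\log h(t)=\Oh(\sqrt d\,(\tau+\log d))$ in (C).
\end{enumerate}
\end{theorem}
\begin{proof}
For $d<12$ the bounds of \cite{DP24} are $\Oh(\tau)$, so assume $d\ge12$. We show that for every integer $1\le k\le d/6$,
\begin{equation}\label{eq:master}
\log h(t)=\Oh\Big(\tau_1+q(k)+\frac dk\tau_2+\frac kd\log\kappa\Big).
\end{equation}
Take $\rho$ from Lemma~\ref{lem:count}. Enlarging $C_3$, we may assume that $\rho$ is much smaller than each of $1/\|T\|$, $d^{-2}$ and $2^{-q(k)}\le2^{-k}$.

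\emph{Choosing the zeros.} Let $J$ index the nodes with $T(r_j)<\rho\|T\|$, the node $0$, and $\pi$ if it is a node. Then $|J|\le2k$. Let $I$ be the complement of $J$, and choose $I'\subseteq I$ with $|I'|=2|J|$. In (M) and (C), choose $I'$ invariant under reflection. By \eqref{eq:sub},
\begin{equation}\label{eq:sep}
|[r_i,r_j]|\ge\rho^2\qquad(i\in I,\ j\ne i).
\end{equation}
For $i\in I'$, take $r_i\in(-\pi,\pi)$ and put $\vartheta_i=r_i+\rho^5\operatorname{sgn}r_i$. Let
\[D=\prod_{i\in I}[\cdot,r_i],\qquad F_0=D\prod_{i\in I'}[\cdot,\vartheta_i].\]
The degree of $F_0$ is $d+1+|J|\le2d+1$. In (M) and (C), $F_0$ is an even form of even degree.

Lemma~\ref{lem:app}.\ref{a:norm} gives $\|F_0\|\le\rho^{-\Oh(1)}\|P\|$. For $i\in I$, \eqref{eq:Pprime} and \eqref{eq:sub} give
\[|D'(r_i)|\ge2^{-|J|}|P'(r_i)|\ge\rho^{\Oh(1)}\|P\|,\qquad\prod_{j\in I'\setminus\{i\}}|[r_i,r_j]|\ge\rho^{\Oh(1)}.\]
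By \eqref{eq:sep}, replacing nodes by the corresponding $\vartheta$'s changes each factor $[r_i,r_j]$, $i\ne j$, by a relative amount $\Oh(\rho^3)$. The only other factor occurring in $F_0'$ at a zero is $[r_i,\vartheta_i]$, which is of order $\rho^5$. Thus $|F_0'|\ge\rho^{\Oh(1)}\|F_0\|$ at every zero of $F_0$.

\emph{Making them algebraic.} Let $C$ be a large absolute constant. By Lemma~\ref{lem:app}.\ref{a:eis}, there is an irreducible integral $F$, even in (M) and (C), within distance $\Oh(d)$ of $\rho^{-C}F_0/\|F_0\|$. By Lemma~\ref{lem:app}.\ref{a:pert}, all zeros of $F$ are real, they lie within $\rho^{C-\Oh(1)}$ of those of $F_0$, and $|F'|\ge\rho^{\Oh(1)}\|F\|$ at each of them. For $i\in I$, let $s_i$ be the zero corresponding to $r_i$. For $j\in J$, let $s_j=r_j$. In (M) and (C), $s$ is symmetric.

\emph{Checking balance.} At $r$ we have $\beta_j=0$ for $j\ge1$. Also $c_j\le4\|T\|/\|P\|^2$, and $c_0\ge1/(d\|P\|)^2$ because $T(0)\ge1$. Hence $c_j/c_0\le\rho^{-\Oh(1)}$. The only nodes that move satisfy \eqref{eq:sep} and $T(r_i)\ge\rho\|T\|$. By \eqref{eq:cb}, passing from $r$ to $s$ therefore changes each $c_j$ and each $|P'(r_j)|$ by a factor of at most $2$, and each $\beta_j$ by at most $\rho^{C-\Oh(1)}$. So $s$ is balanced for large $C$.

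By \eqref{eq:Pprime}, the hypotheses of Proposition~\ref{prop:build} now hold with $K=2^d\kappa\rho^{-\Oh(1)}$. It gives a certificate of bit size $\Oh(\log(1/\rho)+\frac kd\log\kappa)$. The conversion in (L) and (M) adds $\Oh(d)=\Oh(\tau_1)$ bits, and \eqref{eq:master} follows.

\emph{Choosing $k$.} For Statement 1, take $\tau_1=\tau_2=\tau+d$ and
\[k=\Big\lceil\frac d{12}\sqrt{\frac{\tau+d}{\tau+d+\log\kappa}}\,\Big\rceil,\]
and use $\log\kappa=\Oh(d(\tau+d))$. Statement 2 follows from Statement 1 and this bound on $\kappa$. In (L) and (M) we use in addition $\log\kappa=\Oh(d\tau+d\log d)$ \cite[proof of Cor.~3.2, and Lemma~3.4]{DP24}. For Statement 3, take $k=\lceil\sqrt d/6\rceil$ and the square-free values of $\tau_1$ and $\tau_2$.
\end{proof}

\section{The optimal dependence on the coefficient size}\label{sec:opt}
We now work in setting (L), with the aim of applying Proposition~\ref{prop:build} with $J=\{0\}$. This requires a polynomial of small height whose zeros approximate all the other nodes, including those at which $T$ is tiny.

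Put $E=2^\tau$. In this section, $\lesssim$, $\gtrsim$ and $\Oh_d(\cdot)$ hide positive factors that depend only on $d$. The exponents $\Oh(1)$ and $\Oh(d)$ still have absolute constants.

\subsection{Well-separated balanced nodes}
The node $s_0=0$ corresponds to $z=\infty$. For a monic positive $p$ of degree $2d$, distinct reals $z_1,\dots,z_d$, and $R=\prod(z-z_i)$, write
\begin{equation}\label{eq:pf}
\frac p{R^2}=1+\sum_i\Big(\frac{c_i}{(z-z_i)^2}+\frac{2b_i}{z-z_i}\Big).
\end{equation}
This is \eqref{eq:exp} after rescaling the $\phi_i$. The nodes are thus balanced exactly when $|b_i|\le\sqrt{c_i}/(4d)$, and in that case
\begin{equation}\label{eq:dom}
R^2+\sum_ic_i\,R^2/(z-z_i)^2\le2p\qquad\text{on }\R.
\end{equation}

\begin{lemma}\label{lem:fat}
For all $d\ge1$ and $\epsilon>0$ there is an $A=A(d,\epsilon)$ such that every monic positive $p$ of degree $2d$ has nodes with $|b_i|\le\epsilon\sqrt{c_i}$ for all $i$, and $\sqrt{c_i}\le A|z_i-z_j|$ for all $i\ne j$.
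\end{lemma}
\begin{proof}
We use induction on $d$. For $d=1$, take the minimizer of $p$. Let $d\ge2$, and suppose that for each positive integer $l$ some $p_l$ admits no such nodes with $A=l$. The conditions are invariant under real affine changes of variable. We may thus assume that the roots of $p_l$ have sum $0$ and maximum modulus $1$. Along a subsequence,
\[p_l\to p_*\prod_a(z-x_a)^{2k_a},\]
where $p_*>0$, the $x_a$ are distinct reals, and $k_a<d$ by the normalization. Factor $p_l=p_{*,l}\prod_ap_{a,l}$ accordingly into convergent monic positive factors.

Perturbing the nodes of Lemma~\ref{lem:exact}, choose a node polynomial $R_*$ for $p_*$ that satisfies $|b_i|\le\frac\epsilon2\sqrt{c_i}$ and does not vanish at any $x_a$. (If $p_*=1$, take $R_*=1$.) Put $\gamma_a=(p_*/R_*^2)(x_a)>0$. Apply the induction hypothesis to $p_{a,l}$, with $\min\{\epsilon/(2\sqrt{\gamma_a}),1/(4d)\}$ in place of $\epsilon$, to obtain $R_{a,l}$.

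By \eqref{eq:dom}, the polynomials $R_{a,l}$ and $\sqrt{c_i}R_{a,l}/(z-z_i)$ stay bounded, and their limit points are dominated by $\sqrt2|z-x_a|^{k_a}$. Hence the nodes of $R_{a,l}$ tend to $x_a$, and their coefficients $c_i$ tend to $0$. In particular, $p_{a,l}/R_{a,l}^2\to1$ locally uniformly on $\mathbb C\setminus\{x_a\}$.

Use $R=R_*\prod_aR_{a,l}$ for $p_l$. At the nodes of $R_*$, the coefficients in \eqref{eq:pf} tend to those of $p_*/R_*^2$. Near $x_a$ we have $p_l/R^2=\psi\,p_{a,l}/R_{a,l}^2$, where $\psi\to p_*/R_*^2$ uniformly in a complex neighborhood of $x_a$. At a node of $R_{a,l}$, this multiplies $c_i$ by $\psi(z_i)\to\gamma_a$, and replaces $b_i/\sqrt{c_i}$ by $\sqrt{\psi(z_i)}\,b_i/\sqrt{c_i}+o(1)$. So the first condition holds for large $l$.

The second holds with an $A$ independent of $l$. Within each $R_{a,l}$ this is the induction hypothesis. All other distances are bounded below, and all $c_i$ are bounded above. This contradicts the choice of $p_l$.
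\end{proof}

\subsection{Integer polynomials dominated by $\sqrt t$}
Let $\cM$ be the Mahler measure. For an algebraic number $\alpha$ with primitive minimal polynomial $Q$, its height is $\Ht(\alpha)=\cM(Q)^{1/\deg Q}$, and $\gm$ denotes the geometric mean over its conjugates. Let
\[\chi(a,b)=\frac{|a-b|}{\sqrt{(1+|a|^2)(1+|b|^2)}}\le1\]
be the chordal metric. Define $\Pi(\alpha)=\prod_\zeta\chi(\alpha,\zeta)$, where $\zeta$ runs, with multiplicity, over the $d$ roots of $t$ in an open half-plane (upper or lower) not containing $\alpha$.

\begin{lemma}\label{lem:Pi}
Every algebraic $\alpha$ satisfies $\gm\Pi(\alpha)\gtrsim\Ht(\alpha)^{-d}E^{-\Oh(1)}$. In each half-plane, at least $d/2$ roots $\zeta$ of $t$ satisfy $\Pi(\zeta)\gtrsim E^{-\Oh(1)}$.
\end{lemma}
\begin{proof}
Write $t=Q^mt_1$ with $m\ge0$ and $t_1(\alpha)\ne0$. The resultant of $Q$ and $t_1$ is a nonzero integer, so
\[\gm\prod_{t_1(\zeta)=0}\chi(\alpha,\zeta)\gtrsim\Ht(\alpha)^{-2d}\cM(t_1)^{-1}.\]
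Of two complex conjugate roots, $\Pi$ uses the one farther from $\alpha$. The roots of $t_1$ thus contribute at least the square root of this bound. If $m\ge1$, the discriminant of $Q$ shows that the roots of $Q^m$ contribute $\gtrsim\cM(Q)^{-2m}$. Since $\cM(Q)^m\cM(t_1)=\cM(t)\lesssim E$, the first claim follows.

Multiplying it over all roots of $t$ gives $\prod\Pi(\zeta)\gtrsim E^{-\Oh(d)}$. As $\Pi\le1$, this implies the second claim.
\end{proof}

\begin{lemma}\label{lem:basis}
The space $\R[z]_{\le d}$ has a basis of polynomials $u\in\Z[z]$ with $|u|\lesssim E^{\Oh(1)}\sqrt t$ on $\R$.
\end{lemma}
\begin{proof}
Let $\xi\ne0$ be a functional on $\R[z]_{\le d}$ with $\xi(z^j)\in\Z$ for all $j$, and put $\delta=\max\{|\xi(u)|\mid u^2\le t\}$. By Mahler's transference theorem, it suffices to prove $\delta\gtrsim E^{-\Oh(1)}$. Assume $\delta\le1$.

\emph{A recurrence of small height.} Identify $\R[z]_{\le d}$ with $V_d$. By convex duality, $\xi$ is a finite sum $\sum\lambda_j\delta_{\theta_j}/\sqrt{T(\theta_j)}$ with $\sum|\lambda_j|\le\delta$. Let $r\ge1$ be the rank of the Hankel matrix $(\xi(z^{i+j}))$, where $0\le i\le\lfloor d/2\rfloor$ and $0\le j\le\lceil d/2\rceil$. Expand its minors of order $r$ by the Cauchy--Binet formula. Each generalized Vandermonde determinant that occurs is $\lesssim\prod|[\theta_i,\theta_j]|\lesssim1$. By Lemma~\ref{lem:sylv}, these minors are therefore $\lesssim\delta^rE^{\Oh(d)}$. One of them is a nonzero integer, so we are done if $r>d/4$.

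Let $r\le d/4$. By Sylvester's theorem, the kernel of the Hankel matrix consists of the multiples of a primitive binary form $\Psi$ over $\Z$ of degree $r$, and no nonzero form of smaller degree annihilates $\xi$. The lattice of integer kernel vectors has rank at least $d/4$. Its determinant equals that of the lattice of integer vectors in the row space, and so is $\lesssim E^{\Oh(d)}$. By Gauss's lemma, its nonzero vectors have length $\gtrsim\cM(\Psi)$. Minkowski's first theorem now gives
\[\cM(\Psi)\lesssim E^{\Oh(1)}.\]
After a substitution from $\mathrm{SL}_2(\Z)$ with entries bounded by $d$, we may assume that $\Psi$ has no zero at infinity. This changes our bounds only by factors depending on $d$. Choose a root $\alpha$ of $\Psi$ with $\Ht(\alpha)^r\le\cM(\Psi)$.

\emph{A lower bound.} Put $G=\Psi/(z-\alpha)$ and $d'=d-r+1$. The functional $u\mapsto\xi(Gu)$ on polynomials of degree at most $d'$ is nonzero and vanishes on multiples of $z-\alpha$. It therefore equals $\gamma u(\alpha)$ for some nonzero $\gamma\in\mathbb Q(\alpha)$. The coefficients of $G$ are algebraic integers, and hence so are $\gamma,\gamma\alpha,\dots,\gamma\alpha^{d'}$. By the product formula,
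\begin{equation}\label{eq:low}
\gm\big(|\gamma|\max(1,|\alpha|)^{d'}\big)\ge\Ht(\alpha)^{d'}.
\end{equation}

\emph{An upper bound.} Fix any conjugate of the pair $(\alpha,\gamma)$. Let $Z$ be the multiset of roots occurring in $\Pi(\alpha)$. By Lemma~\ref{lem:Pi}, choose $Z_0\subset Z$ consisting of $r-1$ roots with $\Pi(\zeta)\gtrsim E^{-\Oh(1)}$. For real $z$, let $\zeta$ be its nearest point in $Z_0$, if $Z_0$ is nonempty. Then $\chi(\zeta,\overline{\zeta'})\le2\chi(z,\zeta')$ for all $\zeta'\in Z_0$. Hence $\prod_{\zeta'\in Z_0}\chi(z,\zeta')\gtrsim E^{-\Oh(1)}$.

Since $\sqrt{t(z)}\ge(1+z^2)^{d/2}\Pi(z)$ and $\cM(G)\le\cM(\Psi)$, the polynomial
\[u=\prod_{\zeta\in Z\setminus Z_0}\frac{z-\zeta}{\sqrt{1+|\zeta|^2}}\]
satisfies $|Gu|\lesssim E^{\Oh(1)}\sqrt t$ on $\R$. Applying $\xi$ to the real and imaginary parts of $Gu$ gives
\[|\gamma|\max(1,|\alpha|)^{d'}\,\Pi(\alpha)\le|\gamma u(\alpha)|\lesssim\delta E^{\Oh(1)}.\]
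Take geometric means, and use \eqref{eq:low} and Lemma~\ref{lem:Pi}. We obtain $\delta\gtrsim\Ht(\alpha)^{1-r}E^{-\Oh(1)}\gtrsim E^{-\Oh(1)}$.
\end{proof}

\subsection{Matching upper and lower bounds}
\begin{theorem}\label{thm:opt}
There are an absolute constant $C_0$ and a function $C(d)$ such that, in setting (L), the following hold for all $d\ge2$ and $\tau\ge1$.
\begin{enumerate}
\item Every $t$ satisfies $\log h(t)\le C_0\tau+C(d)$.
\item The polynomial $t=2^\tau z^{2d}+1$ satisfies $\log h(t)\ge\tau/4-C(d)$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Let $p$ be the monic multiple of $t$, and take the nodes of Lemma~\ref{lem:fat} with $\epsilon=1/(16d)$. By \eqref{eq:dom}, the coefficients of $R$, the $|z_i|$ and the $c_i$ are all $\lesssim E$. For small $\sigma>0$, let $I_i$ be the interval with center $z_i$ and radius $\sigma\sqrt{c_i}$. These intervals are disjoint.

We claim that any points $\tilde z_i\in I_i$ form balanced nodes. On the complex disc $|z-z_i|\le\sqrt{c_i}/(2A)$, the terms of \eqref{eq:pf} with index $j\ne i$ are $\Oh_d(1)$. Thus, with $\tilde R=\prod(z-\tilde z_j)$,
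\[\frac{(z-\tilde z_i)^2p}{\tilde R^2}=\Big(c_i+2b_i(z-z_i)+(z-z_i)^2\Oh_d(1)\Big)\prod_{j\ne i}\Big(\frac{z-z_j}{z-\tilde z_j}\Big)^2,\]
and the last product is $1+\Oh_d(\sigma)$ on the disc. Evaluate this function and its derivative at $\tilde z_i$, using Cauchy's estimates. We get $\tilde c_i=c_i(1+\Oh_d(\sigma))$ and $\tilde b_i=b_i+\Oh_d(\sigma\sqrt{c_i})$. This proves the claim for a $\sigma$ that depends only on $d$, which we now fix. At the two endpoints of $I_i$, the polynomial $R$ has opposite signs and, by \eqref{eq:pf}, $|R|\gtrsim\sqrt p\ge\sqrt{t/E}$.

Let $(u_j)$ be the basis of Lemma~\ref{lem:basis}, and let $\Theta>0$. Write $\Theta R-z^{d+1}-3$ as a real combination of the $9u_j$ and $9zu_j$, and round its coefficients to integers. This gives $F\in\Z[z]$ of degree $d+1$ with
\[F\equiv z^{d+1}+3\pmod9,\qquad|F-\Theta R|\lesssim E^{\Oh(1)}(1+|z|)\sqrt t.\]
By Eisenstein's criterion, $F$ is irreducible. For a suitable $\Theta\lesssim E^{\Oh(1)}$, it changes sign on each $I_i$. It then has a zero $\tilde z_i\in I_i$ for each $i$, and its remaining zero is also real. Its coefficients are $\lesssim E^{\Oh(1)}$.

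The discriminant and the leading coefficient of $F$ are nonzero integers. The product of all chordal distances among its zeros and $\infty$ is therefore $\gtrsim E^{-\Oh(d)}$. Moreover, $\kappa\lesssim E^{\Oh(d)}$ by Lemma~\ref{lem:sylv}. So Proposition~\ref{prop:build} applies to the nodes $\infty,\tilde z_1,\dots,\tilde z_d$ and the integral form $(2\sin\frac\theta2)^{d+1}F(\cot\frac\theta2)$, with $J=\{0\}$ and $K\lesssim E^{\Oh(d)}$. It gives bit size $\Oh(\tau)+\Oh_d(1)$.

2. Let $x$ be an integer certificate, and put $\eta=2^{-\tau/(2d)}$. Use the coordinate $z/\eta=\cot(\theta/2)$, in which $t$ becomes $\cos^{2d}\frac\theta2+\sin^{2d}\frac\theta2$. Regard the positive semidefinite Gram matrices of this form as kernels $S(\theta,\theta')$. They form a compact set, and $S(0,0)=1$. Hence all of them are positive for $|\theta|,|\theta'|\le\theta_0$, where $\theta_0\in(0,\pi)$ depends only on $d$.

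Take the quadrature of $x$ with a node at $\theta_0$. Suppose that three consecutive nodes $s_i<s_j<s_l$ lie in the arc $|\theta|\le\theta_0$. We have $S(s_i,s_j)=S_{ij}P'(s_i)P'(s_j)$, and $P'$ alternates in sign. So $S_{ij}<0$, $S_{jl}<0$ and $S_{li}>0$, which makes $f_{ij}$, $f_{jl}$ and $f_{li}$ all positive. By \eqref{eq:flow}, $a_i>a_j>a_l>a_i$, a contradiction.

The arc thus contains at most one node besides $\theta_0$, and all nodes but at most one satisfy $|z|\lesssim\eta$. As a measure in $z$, these nodes have total mass at most $x(1)\le\|x\|_\infty$. The principal submatrix of $X$ indexed by $z^{d-1}$ and $z^d$ is therefore within $\Oh_d(\eta^{2d-2}\|x\|_\infty)$ of a matrix of rank at most one. Its determinant is a positive integer, so $1\lesssim\eta^{2d-2}\|x\|_\infty^2$. Hence $\|x\|_\infty\gtrsim2^{\tau(d-1)/(2d)}\ge2^{\tau/4}$.
\end{proof}

\section{Discussion}
\paragraph{The remaining gap}
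The natural common strengthening of Theorems~\ref{thm:sqrt} and~\ref{thm:opt} in the monomial basis is $\log h(t)=\Oh(\tau+d)$, uniformly in both parameters. We have not proved it. Our results give it for square-free polynomials when $\tau=\Oh(\sqrt d)$, and on the real line when $\tau$ is sufficiently large in terms of $d$. The function $C(d)$ is not explicit, because Lemma~\ref{lem:fat} is proved by compactness. The factor $\sqrt d$ in the uniform bound comes from balancing the last two terms of \eqref{eq:master}.

\paragraph{Verification and computation}
The certificates constructed here are dual certificates in the original sense of \cite{DP22}. They are verified in the same way, by checking $\Lambda(x)\succ0$ and $\Lambda(H(x)^{-1}t)\succcurlyeq0$ in rational arithmetic. Like the bounds that they improve, our results concern existence. We make no claim about the cost of finding these certificates, or about the size of the explicit decompositions derived from them.

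\begin{thebibliography}{10}
\bibitem{DP22} M.~M. Davis, D.~Papp, Dual certificates and efficient rational sum-of-squares decompositions for polynomial optimization over compact sets, SIAM J. Optim. 32 (2022) 2461--2492.
\bibitem{DP24} M.~M. Davis, D.~Papp, Rational dual certificates for weighted sums-of-squares polynomials with boundable bit size, J. Symbolic Comput. 121 (2024); arXiv:2305.19039.
\bibitem{LPV} J.~Lee, D.~Papp, A.~Varga, Dual certificates of primal cone membership, arXiv:2506.12256 (2025).
\bibitem{BDT} M.~Bender, P.~di~Dio, E.~Tsigaridas, Positive univariate polynomials: SOS certificates, algorithms, bit complexity, and T-systems, arXiv:2510.01701 (2025).
\bibitem{MSS} V.~Magron, M.~Safey El~Din, M.~Schweighofer, Algorithms for weighted sum of squares decomposition of non-negative univariate polynomials, J. Symbolic Comput. 93 (2019) 200--220.
\bibitem{DS} H.~Davenport, W.~M. Schmidt, Approximation to real numbers by algebraic integers, Acta Arith. 15 (1969) 393--416.
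\bibitem{Las} J.~B. Lasserre, A disintegration of the Christoffel function, C. R. Math. 360 (2022) 1071--1079.
\bibitem{KL} R.~Kannan, L.~Lov\'asz, Covering minima and lattice-point-free convex bodies, Ann. of Math. 128 (1988) 577--602.
\bibitem{Cas} J.~W.~S. Cassels, An Introduction to the Geometry of Numbers, Springer, 1959.
\bibitem{IK} A.~Iarrobino, V.~Kanev, Power Sums, Gorenstein Algebras, and Determinantal Loci, Lecture Notes in Math. 1721, Springer, 1999.
\end{thebibliography}

\appendix
\section{Appendix}
We use three classical theorems in the following forms.
\begin{itemize}
\item \emph{Flatness} \cite{KL}. A convex body in $\R^N$ that contains no point of a full-rank lattice has width $\Oh(N^2)$ with respect to some nonzero vector of the dual lattice.
\item \emph{Mahler's transference theorem} \cite[Ch.~VIII]{Cas}. With respect to $\Z^N$, the last successive minimum of a symmetric convex body times the first minimum of its polar is bounded by a function of $N$.
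\item \emph{Sylvester's theorem} \cite[Sec.~1.3]{IK}. Let $\xi\ne0$ be a functional on binary forms of degree $d$ whose middle Hankel matrix has rank $r$. Say that a form annihilates $\xi$ if $\xi$ vanishes on its multiples of degree $d$. The ideal of such forms is generated by two forms, of degrees $r$ and $d+2-r$.
\end{itemize}

\begin{lemma}\label{lem:app}
Let $u\in V_m$.
\begin{enumerate}
\item\label{a:norm} $\|u'\|\le\frac m2\|u\|$. If $u\ge0$, then $|u'|\le m\sqrt{\|u\|u}$. If $u(s)=0$, then $\|u/[\cdot,s]\|\le m\|u\|$. A product of $m$ factors $[\cdot,s_i]$ has norm between $1$ and $2^m$. If $u=\prod u_j$ as forms, then $\prod\|u_j\|\le2^m\|u\|$.
\item\label{a:pert} Suppose that $u\ne0$ has $m$ real zeros, with $|u'|\ge\gamma\|u\|>0$ at each. Let $v\in V_m$ satisfy $\|v\|\le\delta\|u\|$, where $\delta\le\gamma^2/(2m^2)$. Then $u+v$ has $m$ real zeros, one within $2\delta/\gamma$ of each zero of $u$, and $|(u+v)'|\ge\gamma\|u\|/2$ at each.
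\item\label{a:quad} For a functional $x$ on $V_{2d}$ with $X\succ0$ and any $s_0$, there is a unique representation $x=\sum_{i=0}^dm_i\delta_{s_i}$ with distinct nodes and $m_i>0$.
\item\label{a:eis} There is an irreducible integral $F\in V_m$ with $\|F-u\|\le5(m+1)$. If $m$ and $u$ are even, $F$ can be chosen even.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The first inequality is Bernstein's. The next two follow from it, using $|u'|^2\le2\|u''\|u$ and $|[\theta,s]|\ge\frac2\pi|\theta-s|$ for $|\theta-s|\le\pi$. For the last two, regard $e^{im\theta/2}u$ as a polynomial in $e^{i\theta}$. Its Mahler measure is multiplicative and lies between $2^{-m}\|u\|$ and $\|u\|$.

2. By Bernstein's inequality, $|u'|\ge\frac34\gamma\|u\|$ within distance $\gamma/m^2$ of each zero, and $\|v'\|\le\frac14\gamma\|u\|$. These neighborhoods are disjoint by Rolle's theorem. In each of them, $u+v$ changes sign within distance $2\delta/\gamma$ of the center.

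3. Rotate $s_0$ to $0$, which is $z=\infty$. The $d$-point Gauss rule is the unique $d$-point rule that reproduces the moments of $x$ up to degree $2d-1$, and its weights are positive. The remainder is a multiple of $\delta_{s_0}$. This multiple is positive, as is seen by applying $x$ to the square of the node polynomial.

4. Integral forms have integer coefficients as forms in $(a,b)=(\cos\frac\theta2,\sin\frac\theta2)$, and $F_1=64^m(a^m+3b^m)$ is integral. Round the trigonometric coefficients of $u-F_1$ to the nearest multiples of $9$, and add $F_1$. The result is congruent to $a^m+3b^m$ modulo $9$, so it is irreducible by Eisenstein's criterion. It is even if $m$ and $u$ are.
\end{proof}

\end{document}
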